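\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Uniform regularity bounds for loci of Brill type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a partition of $d$ with $m$ parts, the smallest of which is $e$. Let $X$ be the locus of degree $d$ hypersurfaces in $\PP^n$ made up of $m$ hyperplanes with multiplicities $\lambda_i$. We show that there is a constant $c$, depending only on $m$, such that $X$ is $r$-normal for $r\ge c$, and its ideal is generated in degrees $\le c$ and has regularity at most $\lceil mn+1-n/e\rceil+c$. For $e\ge2$ and $n\ge c$ we find the regularity exactly. A second argument gives explicit bounds, quadratic in $d$, and the exact regularity for every $\lambda$ when $n$ is large.
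\end{abstract}
\maketitle

\noindent{\small AMS subject classification: 13D02, 14F17, 14L35, 14N05.}

\section{Introduction}

Let $n\ge1$, and let $\lambda=(\lambda_1\ge\dots\ge\lambda_m)$ be a partition of $d$ with $m\ge2$ parts. Write $e=\lambda_m$ and $N=\binom{n+d}{d}-1$. Inside the space $\PP^N$ of degree $d$ forms in $n+1$ variables, consider the $mn$-dimensional variety
\[
X=X_\lambda=\{[F]: F=L_1^{\lambda_1}\cdots L_m^{\lambda_m}\ \text{for some linear forms }L_i\}.
\]
Set
\[
m_0=\Big\lceil mn+1-\frac ne\Big\rceil,\qquad
\eps=\begin{cases}1&\text{if $n$ is odd, $e\mid n+1$ and $\lambda_{m-1}=\lambda_m$,}\\0&\text{otherwise.}\end{cases}
\]
For $\lambda=(e,e)$, Abdesselam and Chipalkatti \cite{AC0} proved that the ideal $I_X$ is $m_0$-regular, hence generated in degrees $\le m_0$, and that $X$ is $r$-normal for $r\ge2$. They also raised the problem of the equations of $X_\lambda$ for arbitrary $\lambda$. We extend their theorem to all partitions, with a normality threshold that is again independent of $n$ and of the multiplicities. We also remove the dependence on $n$ from the degrees of the generators.

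\begin{Theorem}\label{main}
For each $m\ge2$ there is a constant $c=c(m)$ such that the following hold for all $n\ge1$ and all partitions $\lambda$ with $m$ parts.
\begin{enumerate}
\item[(i)] The ideal $I_X$ is $(m_0+c)$-regular. If $e\ge2$ and $n\ge c$, then its regularity equals $m_0-\eps$.
\item[(ii)] The variety $X$ is $r$-normal for $r\ge c$; that is, the map $H^0(\cO_{\PP^N}(r))\to H^0(\cO_X(r))$ is surjective.
\item[(iii)] The ideal $I_X$ is generated in degrees $\le c$.
\end{enumerate}
\end{Theorem}

The hypothesis $e\ge2$ cannot be dropped from the second half of (i); see \S\ref{examples}. Our proof does not produce a value of $c(m)$. If dependence on $d$ is allowed, then explicit bounds are available, and they cover $e=1$ as well.

\begin{Theorem}\label{explicit}
For all $n$ and $\lambda$, the variety $X$ is $r$-normal for $r\ge d(d-1)$. The ideal $I_X$ is $\max\{m_0,d^2\}$-regular and is generated in degrees $\le d^2$. If $m_0\ge d^2+d$, then its regularity equals $m_0-\eps$.
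\end{Theorem}

For most $\lambda$ the variety $X$ is not normal, and we have no explicit description of $H^0(\cO_X(r))$. We avoid the need for one by letting the multiplicities vary as complex parameters (\S\ref{family}). The only calculation concerns a differential equation for binary forms (\S\ref{binary}). Theorem \ref{explicit} follows from a vanishing theorem for unions of polydiagonals (\S\ref{poly}).

\begin{Remark}\label{earlier}
The closest earlier results concern special partitions.
\begin{itemize}
\item For two unequal parts, \cite{AC2} determines the regularity and proves $r$-normality for $r\ge3$.
\item For binary forms and $\lambda=(e^m)$ with $e\ge2$, Raicu, Sam, Weyman and Yang \cite{RSWY} prove that $I_X$ is generated in degree $m+1$ and has a linear resolution.
\item For the Chow variety $\lambda=(1^d)$, it is proved in \cite{OAI} that the Foulkes--Howe map
\begin{equation}\label{FH}
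\mathrm{Sym}^r(\mathrm{Sym}^dV)\longrightarrow \mathrm{Sym}^d(\mathrm{Sym}^rV)
\end{equation}
is surjective for $r\ge d(d-1)$ and every finite-dimensional $V$. We use this for Theorem \ref{explicit}, but not for Theorem \ref{main}.
\end{itemize}
The sources of our methods are listed in \S\ref{history}.
\end{Remark}

\subsection{Preliminaries}
We work over $\CC$. Let $\dim V=n+1$ and $W=V^*$. Write $S_a$ for $\mathrm{Sym}^aV$, and $S_\mu(-)$ for a Schur functor. Then $\PP^N=\mathrm{Proj}\,R$ with $R=\mathrm{Sym}(S_d)$, and we put $B=R/I_X$. The ideal $I_X$ is $M$-regular if $H^q(\cI_X(M-q))=0$ for all $q\ge1$. For $M\ge0$ and $2\le q\le N$ we have
\begin{equation}\label{shift}
H^q(\cI_X(M-q))\simeq H^{q-1}(\cO_X(M-q)).
\end{equation}

Let $Y$ be the projective space of linear forms $L\in W$. The map
\[
f:Y^m\longrightarrow X,\qquad (L_1,\dots,L_m)\longmapsto \prod L_i^{\lambda_i}
\]
is finite and surjective, and $f^*\cO(1)=\cO(\lambda)=\cO(\lambda_1,\dots,\lambda_m)$. Hence $B_r$ is the image of the natural map $\mathrm{Sym}^r(S_d)\to\bigotimes_iS_{r\lambda_i}$. For $v\in V$, let $\nu(v)\in B_1$ be the linear form $F\mapsto F(v)$. These forms span $B_1$, and $f^*\nu(v)=\bigotimes_i v^{\lambda_i}$.

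Fix $v_0\neq0$. On the chart $\nu(v_0)\ne0$ we write
\[
F(z)=\prod_{i=1}^m(1+\langle x_i,z\rangle)^{\lambda_i}=\sum_\alpha F_\alpha z^\alpha,\qquad x_i,z\in\CC^n.
\]
The coordinate ring of this chart is the subring of $P=\CC[x_1,\dots,x_m]$ generated by the $F_\alpha$. Let $\cB_k=B_k/\nu(v_0)^k$ be the span of all products of at most $k$ of the $F_\alpha$. Expanding $\log F$ shows that the same subring is generated by the sums $\sum_i\lambda_ih(x_i)$, where $h$ is a polynomial, and that
\begin{equation}\label{newton}
\sum_i\lambda_i\,h(x_i)\in\cB_k\qquad\text{if }\deg h\le k.
\end{equation}

\section{The proof of Theorem \ref{main}}

The main step is the following statement in fixed dimension.

\begin{Proposition}\label{key}
Fix $m$ and $n$. There is an integer $c_0\ge0$ such that, for every partition with $m$ parts,
\begin{equation}\label{van}
H^0(\cO_X(r))=B_r,\quad H^q(\cO_X(r))=0\qquad(q\ge1,\ r\ge c_0).
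\end{equation}
\end{Proposition}

Its proof occupies \S\ref{binary} and \S\ref{family}. Here we deduce the theorem from it, using two lemmas.

\begin{Lemma}\label{inherit}
Fix $\lambda$.
\begin{enumerate}
\item[(a)] If \eqref{van} holds for $n=m-1$, then it holds for all $n\ge m$ with the same $c_0$.
\item[(b)] If $I_X$ is generated in degrees $\le k$ for $n=m-1$, then it is generated in degrees $\le\max\{k,m+1\}$ for all $n\ge m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As a function of $V$, the space $B_r$ is a polynomial subfunctor of $\bigotimes_iS_{r\lambda_i}$. So its constituents $S_\mu$ have at most $m$ rows.

(a) Let $Q$ be the tautological bundle on the Grassmannian of rank $m$ quotients of $V$. Let $\widetilde X$ be the bundle over this Grassmannian whose fibre is the locus $X_\lambda$ in the projectivization of $\mathrm{Sym}^dQ^*$. There is a proper map $\pi:\widetilde X\to X$. For $r\ge c_0$, the direct image of $\pi^*\cO(r)$ on the Grassmannian is $B_r(Q)$, and the higher direct images vanish. The Borel--Weil--Bott theorem gives
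\[
H^0(\pi^*\cO(r))=B_r(V),\qquad H^q(\pi^*\cO(r))=0\quad(q\ge1).
\]
Taking $r\gg0$ shows that $\pi_*\cO_{\widetilde X}=\cO_X$ and that $R^q\pi_*\cO_{\widetilde X}=0$ for $q\ge1$. Therefore $H^q(\cO_X(r))=H^q(\pi^*\cO(r))$ for all $q,r$, which proves (a).

(b) Let $J\subseteq I_X$ be the sum of the isotypic components of $R$ with more than $m$ rows. Regard $S_d^{\otimes r}$ as a space of polynomials in $r$ vector variables. In $\mathrm{Sym}(V\otimes\CC^r)$, the components with more than $m$ rows make up the ideal generated by the minors of size $m+1$. Each minor involves only $m+1$ of the vector variables. After symmetrizing, we see that $J$ is contained in the ideal generated by $J_{m+1}$.

Any other constituent of $I_X$ has a highest weight vector in $\mathrm{Sym}(\mathrm{Sym}^dV')$, where $V'\subseteq V$ has dimension $m$. By functoriality this vector lies in the ideal of the locus attached to $V'$, which is generated in degrees $\le k$.
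\end{proof}

\begin{Lemma}\label{top}
Let $q>(m-1)n+2$. Then $H^q(\cI_X(M-q))=0$ for $M\ge m_0$. If $n\ge m$, then this also holds for $M=m_0-\eps$, and $I_X$ is not $(m_0-\eps-1)$-regular.
\end{Lemma}

\begin{proof}
Let $\Gamma\subseteq\mathfrak S_m$ be the stabilizer of $\lambda$. Where the $L_i$ are pairwise distinct, $f$ is an immersion and its fibres are free $\Gamma$-orbits. So the inclusion $\cO_X\subseteq(f_*\cO)^\Gamma$ has a cokernel supported in dimension $\le(m-1)n$. Hence
\[
H^{q-1}(\cO_X(r))=H^{q-1}(Y^m,\cO(r\lambda))^\Gamma .
\]
The right side vanishes unless $q=mn+1$ and $re\le-n-1$. For $r=M-q$, the last inequality says that $M\le m_0-1$. With \eqref{shift}, this proves the first claim.

Now let $n\ge m$. Then $(m-1)n+2<mn+1\le N$. Suppose that the part $j$ occurs $m_j$ times in $\lambda$. By the K\"unneth formula, $H^{mn}(\cO(r\lambda))^\Gamma$ is the tensor product over $j$ of the $m_j$-th symmetric powers ($n$ even) or exterior powers ($n$ odd) of $H^n(Y,\cO(rj))$. This last space has dimension $1$ if $rj=-n-1$, and dimension at least $n+1\ge m$ if $rj<-n-1$.

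Thus, among the $r$ with $re\le-n-1$, the product vanishes only when $n$ is odd, $re=-n-1$ and $m_e\ge2$. This is the case $\eps=1$, $M=m_0-1$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{key} for $n=1,\dots,m-1$. By Lemma \ref{inherit}(a), there is one $c_0$ for which \eqref{van} holds for all $n$ and $\lambda$. Put $c=2c_0+m^2$. Part (ii) is immediate.

We have $H^q(\cI_X(r))=0$ for $q\ge1$ and $r\ge c_0$. Therefore $H^q(\cI_X(M-q))=0$ for $1\le q\le(m-1)n+2$, provided that
\[
M\ge(m-1)n+2+c_0.
\]
Since $m_0\ge(m-1)n+1$, this holds for $M=m_0+c$. If $e\ge2$ and $n\ge c$, then $m_0-1\ge(m-1)n+n/2$, so it holds for $M=m_0-\eps$. Lemma \ref{top} takes care of the larger $q$ and of the lower bound. This proves (i).

For $n\le m-1$ the ideal is $(c_0+mn+1)$-regular, and hence generated in degrees $\le c$. Lemma \ref{inherit}(b) gives (iii).
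\end{proof}

\section{Examples}\label{examples}

\subsection{Two equal parts}
In the case treated in \cite{AC0}, the two lemmas above give sharp answers.

\begin{Corollary}
Let $\lambda=(e,e)$, and exclude $n=e=1$. Then $I_X$ is generated by cubics, and its regularity is $\max\{3,m_0-\eps\}$.
\end{Corollary}

\begin{proof}
By \cite{AC0}, the ideal contains no quadrics and is $3$-regular for $n=1$. So Lemma \ref{inherit}(b) gives the first claim. The same paper shows that $H^1(\cI_X(r))=0$ for $r\ge2$, and that $H^q(\cO_X(r))=0$ for $0<q<2n$ and all $r$. For $n\ge2$, Lemma \ref{top} deals with the remaining group.
\end{proof}

\subsection{A simple hyperplane}
Let $\lambda=(d-1,1)$ with $d\ge3$, so that $m_0=n+1$ and $\eps=0$. By \cite[Theorem 1.1]{AC2}, the regularity is
\[
\Big\lceil\max\Big\{4,\ n+2+\frac{1-n}{d},\ n+1\Big\}\Big\rceil .
\]
This equals $m_0+1$ for $2\le n\le d$. Thus for $e=1$ the formula $m_0-\eps$ can only hold beyond a threshold which depends on $d$, as it does in Theorem \ref{explicit}.

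\section{Binary forms}\label{binary}

Let $P_{\le k}$ denote the polynomials in $P$ of total degree $\le k$. The following lemma is the source of the uniformity in $\lambda$.

\begin{Lemma}\label{power}
Let $n=1$. If $a<\lambda_i$, then $x_i^a\in P_{\le m(m-1)}\cdot\cB_m$.
\end{Lemma}

\begin{proof}
The order of the parts plays no role here, so take $i=1$. Regard $y=(x_2,\dots,x_m)$ as affine coordinates on $Y'=(\PP^1)^{m-1}$. Write $\cO(b)$ for $\cO(b,\dots,b)$, and let $\Pi_b=H^0(Y',\cO(b))$ be the space of polynomials of degree $\le b$ in each of $x_2,\dots,x_m$. Put
\[
G=\prod_{j\ge2}(1+x_jz),\qquad
\nabla_0=G\cdot\Big(\partial_z-\sum_{j\ge2}\frac{\lambda_jx_j}{1+x_jz}\Big),\qquad
\nabla_1=z\nabla_0-\lambda_1G .
\]
These operators have polynomial coefficients, of degree $\le1$ in each of $x_2,\dots,x_m$. Logarithmic differentiation gives
\begin{equation}\label{ode}
(\nabla_0+x_1\nabla_1)F=0.
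\end{equation}

Let $E$ and $E'$ be the spaces of polynomials in $z$ of degrees $<\lambda_1$ and $<\lambda_1+m$ respectively. Write $\nabla_1=\sum_\beta y^\beta D_\beta$ with $D_\beta:E\to E'$. Identify $E^{\otimes m}$ with a space of polynomials in $z_1,\dots,z_m$, and let $D_\beta^{(k)}$ act on $z_k$.

\smallskip
\emph{Claim. Let $\Psi:\Pi_m\to E^{\otimes m}$ be a linear map such that
\[
\sum_\beta D_\beta^{(k)}\Psi(y^\beta h)=0\qquad(h\in\Pi_{m-1},\ 1\le k\le m).
\]
Then $\Psi=0$.}
\smallskip

To see this, view $\nabla_1$ as a map $E\otimes\cO\to E'\otimes\cO(1)$ on $Y'$. At a point of $Y'$, each factor $1+x_jz$ becomes a nonzero polynomial $L_j(z)$ of degree $\le1$. The solutions of $\nabla_1\phi=0$ at that point are the multiples of $z^{\lambda_1}\prod_{j\ge2}L_j^{\lambda_j}$, which has degree $\ge\lambda_1$. So the map is injective on every fibre.

Its transpose $E'^*\otimes\cO(-1)\to E^*\otimes\cO$ is therefore surjective, with a locally free kernel $\mathcal K$. Take the $m$-th tensor power of this two-term complex and twist by $\cO(m)$. We get an exact sequence
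\[
0\to\mathcal K^{\otimes m}(m)\to\mathcal C_m\to\dots\to\mathcal C_1\to\mathcal C_0\to0,
\]
where $\mathcal C_j$ is a sum of copies of $\cO(m-j)$. No $\mathcal C_j$ has higher cohomology. Hence the cokernel of $H^0(\mathcal C_1)\to H^0(\mathcal C_0)$ is $H^m(\mathcal K^{\otimes m}(m))$, which is zero because $\dim Y'=m-1$. The hypothesis says that $\Psi$, as a functional on $H^0(\mathcal C_0)=\Pi_m\otimes(E^*)^{\otimes m}$, kills the image of $H^0(\mathcal C_1)$. This proves the Claim.

Let $\tau$ be a linear functional on $P$ which kills $\Pi_m\cdot\cB_m$ and all homogeneous polynomials of degree $\ne a$. Since $\Pi_m\cdot\cB_m$ is a graded subspace, it suffices to show that $\tau(x_1^a)=0$. For $j\ge0$ and $h\in\Pi_m$, define
\[
\Psi_j(h)=\tau\big(x_1^j\,h\,F(z_1)\cdots F(z_m)\big).
\]
The coefficient of $z^\alpha$ in $F(z_1)\cdots F(z_m)$ is an element of $\cB_m$ of degree $|\alpha|$. Therefore $\Psi_0=0$. Moreover $\Psi_j(h)$ has degree $\le a<\lambda_1$, and so lies in $E^{\otimes m}$.

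Suppose that $\Psi_j=0$. Apply \eqref{ode} in the variable $z_k$, multiply by $x_1^jh$ with $h\in\Pi_{m-1}$, and apply $\tau$. The terms coming from $\nabla_0$ involve only $\Psi_j$, so $\Psi_{j+1}$ satisfies the hypothesis of the Claim. By induction $\Psi_a=0$. The constant term of $\Psi_a(1)$ is $\tau(x_1^a)$.
\end{proof}

\begin{Corollary}\label{poles}
Let $n$ be arbitrary and $r\ge1$. Every element of $P$ of degree $\le r\lambda_i$ in $x_i$ for all $i$ lies in $P_{\le rm^3}\cdot\cB_{rm^2}$.
\end{Corollary}

\begin{proof}
Restrict $F$ to the line through a vector $z$. The lemma gives $\langle x_i,z\rangle^a\in P_{\le m(m-1)}\cdot\cB_m$ for $a<\lambda_i$. These powers span the polynomials in $x_i$ of degree $<\lambda_i$. So each monomial in $x_i$ of degree $\le\lambda_i$ lies in $P_{\le m^2}\cdot\cB_m$. A monomial with the stated degrees is a product of $rm$ of these.
\end{proof}

We need one more fact, this time about $\mathfrak{sl}_2$.

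\begin{Lemma}\label{remove}
Let $k\ge1$, and suppose that $a_i\ge k(\lambda_{i+1}+\dots+\lambda_m)$ for all $i$. Then $\bigotimes_iS_{a_i+k\lambda_i}$ is the sum of the subspaces $\bigotimes_iv^{k\lambda_i}S_{a_i}$, for $v\in V$.
\end{Lemma}

\begin{proof}
Consider polynomials of bidegree $(\alpha,\beta)$ in vector variables $(u,v)$. The operator $(v\cdot\partial_u)^\kappa$ is injective on them when $\alpha-\beta\ge\kappa$. Indeed, it is the $\kappa$-th power of the raising operator on a weight space of weight $\le-\kappa$ in a finite-dimensional $\mathfrak{sl}_2$-module.

A functional on $\bigotimes_iS_{a_i+k\lambda_i}$ is the same as a polynomial $\Theta(u_1,\dots,u_m)$ of degree $a_i+k\lambda_i$ in $u_i\in V$. It kills the given subspaces if and only if $\prod_i(v\cdot\partial_{u_i})^{k\lambda_i}\Theta=0$. Apply the factors in the order $i=m,\dots,1$. When the $i$-th factor is reached, the degree in $v$ is $k(\lambda_{i+1}+\dots+\lambda_m)\le a_i$. So each factor acts injectively, and $\Theta=0$.
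\end{proof}

\section{Variation of the multiplicities}\label{family}

In this section we prove Proposition \ref{key}. Fix $m$ and $n$, and let
\[
\mathbb T=\Big\{t\in\CC^m:\ \sum_{i\in A}t_i\ne0\text{ for every nonempty }A\subseteq\{1,\dots,m\}\Big\}.
\]
Every partition with $m$ parts is a point of $\mathbb T$. Let $T\subseteq\mathbb T$ be an irreducible, affine, locally closed subvariety. We say that a statement holds \emph{for general $\lambda$} if it holds for all partitions lying in some dense open subset of $T$. By Noetherian induction on $\mathbb T$, it suffices to find, for each $T$, an integer $c_0$ such that \eqref{van} holds for general $\lambda$.

All constants below are independent of $\lambda$. A subscript $\lambda$ denotes restriction to the fibre over $\lambda$. By generic flatness, any given exact sequence of coherent sheaves on a scheme of finite type over $T$ remains exact for general $\lambda$.

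\subsection{The family}
For an affine open set $U\subseteq Y$, let $\Lambda_U$ be the $\cO(T)$-subalgebra of $\cO(T\times U^m)$ generated by the functions
\[
p(h)=\sum_it_i\,h(x_i),\qquad h\in\cO(U).
\]

\begin{Lemma}\label{glue}
The schemes $\Spec\Lambda_U$ glue to a scheme $\cX$ of finite type over $T$, with a finite surjective map $f:T\times Y^m\to\cX$. For general $\lambda$, the fibre $f_\lambda$ is the map $Y^m\to X_\lambda$.
\end{Lemma}

\begin{proof}
For $t\in\mathbb T$, the equations $\sum_it_iy_i^k=0$, $1\le k\le m$, force $y=0$. (Group the equal nonzero $y_i$, and use the Vandermonde determinant.) By the graded Nakayama lemma, $\cO(T)[y_1,\dots,y_m]$ is finite over the $\cO(T)$-subalgebra generated by these $m$ sums. So each $h(x_i)$ is integral over $\Lambda_U$. It follows that $\cO(T\times U^m)$ is finite over $\Lambda_U$, and that $\Lambda_U$ is finitely generated, by the Artin--Tate lemma.

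Two closed points have the same image in $\Spec\Lambda_U$ exactly when they have the same $t$ and the same cycle $\sum t_i[x_i]$. The support of this cycle is $\{x_1,\dots,x_m\}$, because $t\in\mathbb T$. Hence, for an affine open $U'\subseteq U$, the set $T\times U'^m$ is the preimage of an open set $\Omega\subseteq\Spec\Lambda_U$.

We claim that $p(h)$ is regular on $\Omega$ for all $h\in\cO(U')$. Let $(A,\fm)$ be the local ring of a closed point of $\Omega$, and put $A'=A\otimes_{\Lambda_U}\cO(T\times U^m)$. Then $p(h)\in A'$. Along the support of the corresponding cycle, $h$ can be approximated to any order by elements of $\cO(U)$. So $p(h)\in A+\fm^kA'$ for every $k$. Krull's intersection theorem, applied to the finite $A$-module $A'/A$, gives $p(h)\in A$.

We thus have morphisms in both directions between $\Omega$ and $\Spec\Lambda_{U'}$. They commute with the dominant maps from $T\times U'^m$, so they are mutually inverse. Since finitely many of the sets $U^m$ cover $Y^m$, gluing produces $\cX$ and $f$.

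For general $\lambda$, the map $\cO_\cX\to f_*\cO$ stays injective on the fibre. The charts of $\cX_\lambda$ then have the coordinate rings generated by the sums $\sum\lambda_ih(x_i)$. For $U=\{L:L(v)\ne0\}$, this is the coordinate ring of the chart $\nu(v)\ne0$ of $X_\lambda$. These charts cover, so $\cX_\lambda=X_\lambda$.
\end{proof}

The construction is natural in $Y$. In particular, each element of $GL(V)$ acts on $\cX$ over $T$, compatibly with $f$. Note that the line bundle $\cO_X(1)$ is defined only on the fibres over partitions, and not on $\cX$.

\begin{Lemma}\label{filter}
Every coherent sheaf $\cF$ on $\cX$ has a canonical finite filtration in which each successive quotient is a quotient of $f_*\cE$, for some $\cE=\cO(-a,\dots,-a)^{\oplus b}$ with $a\ge0$.
\end{Lemma}

\begin{proof}
Let $\cF_1$ be the image of the map $\mathcal Hom(f_*\cO,\cF)\to\cF$ given by evaluation at $1$. The source is the direct image of a coherent sheaf on $T\times Y^m$, and hence a quotient of some $f_*\cE$.

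If $\cF\ne0$, let $\omega$ be an associated point of $\cF$. Then $\cF_\omega$ contains a copy of the residue field $k(\omega)$. Since $f$ is surjective, there is an $\cO_\omega$-linear map $(f_*\cO)_\omega\to k(\omega)$ sending $1$ to $1$. So $\cF_1\ne0$. Repeat the construction with $\cF/\cF_1$. The process stops because $\cX$ is Noetherian.
\end{proof}

\subsection{Vanishing}
\begin{Lemma}\label{serre}
For each coherent sheaf $\cF$ on $\cX$ there is an $r_0$ such that, for general $\lambda$, we have $H^q(\cF_\lambda(r))=0$ for all $q\ge1$ and $r\ge r_0$.
\end{Lemma}

\begin{proof}
We use descending induction on $q$, for all $\cF$ at once. The case $q>mn$ is trivial. The assertion is preserved by extensions, so by Lemma \ref{filter} we may assume that $\cF=f_*\cE/\mathcal K$. There is an exact sequence
\[
H^q(Y^m,\cE_\lambda\otimes\cO(r\lambda))\to H^q(\cF_\lambda(r))\to H^{q+1}(\mathcal K_\lambda(r)).
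\]
The first group vanishes for $r\ge a$, because every $\lambda_i\ge1$. The third vanishes for large $r$ by induction.
\end{proof}

Let $0=\cJ_0\subset\cJ_1\subset\dots\subset\cJ_l=\cO_\cX$ be the canonical filtration of $\cO_\cX$, and fix surjections $f_*\cE_j\to\cJ_j/\cJ_{j-1}$. By Lemma \ref{serre}, the maps
\begin{equation}\label{onto}
H^0(\cE_{j,\lambda}\otimes\cO(r\lambda))\longrightarrow H^0\big((\cJ_j/\cJ_{j-1})_\lambda(r)\big)\longleftarrow H^0(\cJ_{j,\lambda}(r))
\end{equation}
are surjective for general $\lambda$, once $r$ exceeds a constant.

\subsection{Normality}
Write $H_r=H^0(\cO_X(r))$.

\begin{Lemma}\label{span}
For each $k\ge1$ there is an $r(k)$ such that, for general $\lambda$,
\[
H_{r+k}=\sum_{v\in V}\nu(v)^kH_r\qquad\text{for all }r\ge r(k).
\]
\end{Lemma}

\begin{proof}
If $r\ge a+k(m-1)$, then
\[
r\lambda_i-a\ge k(m-1)\lambda_i\ge k(\lambda_{i+1}+\dots+\lambda_m).
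\]
So Lemma \ref{remove} gives the corresponding statement for the sections of $\cE_{j,\lambda}\otimes\cO(r\lambda)$. By \eqref{onto} it passes to $(\cJ_j/\cJ_{j-1})_\lambda$, and then to $\cJ_{j,\lambda}$ by induction on $j$.
\end{proof}

\begin{Lemma}\label{clear}
For each $r$ there is a $k\ge1$ such that, for general $\lambda$, we have $\nu(v)^kH_r\subseteq B_{r+k}$ for all $v\in V$.
\end{Lemma}

\begin{proof}
By equivariance we may take $v=v_0$. Let $U=\{L:L(v_0)\ne0\}$. We regard sections of $\cO_X(r)$ as functions on the chart $\nu(v_0)\ne0$, so that $H_r\subseteq H_{r+1}$ and $\cB_r\subseteq H_r$. Two observations are needed.

First, a fixed element of $\Lambda_U$ specializes into $\cB_K$, for some $K$ independent of $\lambda$. This follows from \eqref{newton}.

Second, a section of $\cO_X(r)$ which lies in $\cJ_{j,\lambda}$ on the chart lies in it everywhere. Indeed, the filtration is canonical, so the ideal $\cJ_{j,\lambda}$ is $GL(V)$-stable. The associated subvarieties of $\cO_X/\cJ_{j,\lambda}$ are then stable too. None of them lies in the hyperplane $\nu(v_0)=0$, since the translates of $\nu(v_0)$ have no common zero.

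We now prove by induction on $j$ that for each $r$ there is a $K$ with
\[
H^0(\cJ_{j,\lambda}(r))\subseteq\cB_K\qquad\text{for general }\lambda.
\]
The case $j=0$ is trivial, and the case $j=l$ is the lemma. We may assume that $r$ is so large that \eqref{onto} applies.

Trivialize $\cE_j$ on $T\times U^m$ by means of $v_0$. Let $\{\mu_\iota\}$ be the finite set of products of a basis vector with a monomial of degree $\le rm^3$. Choose elements $u_\iota\in\Lambda_U$ which lie in $\cJ_j$ and represent the images of the $\mu_\iota$ in $\cJ_j/\cJ_{j-1}$. By the first observation, they all specialize into some $\cB_{K_1}$.

Let $\sigma\in H^0(\cJ_{j,\lambda}(r))$. Its class modulo $\cJ_{j-1,\lambda}$ comes from a section of $\cE_{j,\lambda}\otimes\cO(r\lambda)$. On the chart, this section is a vector of polynomials of degree $\le r\lambda_i$ in each $x_i$. By Corollary \ref{poles}, it equals $\sum b_\iota\mu_\iota$ with $b_\iota\in\cB_{rm^2}$. Put $r'=rm^2+K_1$. Then $\sum b_\iota u_\iota\in\cB_{r'}$, and
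\[
\sigma'=\sigma-\sum b_\iota u_\iota\in H_{r'}
\]
lies in $\cJ_{j-1,\lambda}$ on the chart. By the second observation, $\sigma'\in H^0(\cJ_{j-1,\lambda}(r'))$. The induction hypothesis for $j-1$ and $r'$ completes the step.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The vanishing in \eqref{van} is Lemma \ref{serre} for $\cO_\cX$. Put $r_0=r(1)$. By Lemma \ref{span}, we have $H_r=B_{r-r_0}H_{r_0}$ for $r\ge r_0$. Choose $k$ for $r_0$ as in Lemma \ref{clear}. Then $\nu(v)^kH_r\subseteq B_{r+k}$ for all $v$ and all $r\ge r_0$. Applying Lemma \ref{span} to this $k$, we get
\[
H_{r+k}=B_{r+k}\qquad\text{for }r\ge\max\{r_0,r(k)\}.
\]
Only finitely many dense open subsets of $T$ have been used, so \eqref{van} holds for general $\lambda$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Polydiagonals}\label{poly}

A \emph{polydiagonal} in $Y^d$ is a subvariety defined by equating some of the coordinates.

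\begin{Proposition}\label{diag}
Let $Z\subseteq Y^d$ be a reduced union of polydiagonals. Then $H^q(\cI_Z(r,\dots,r))=0$ whenever $q\ge1$ and $q>d(d-1-r)$.
\end{Proposition}

\subsection{The proof of Theorem \ref{explicit}}
Assume the proposition for the moment. Let $\phi:Y^d\to\PP^N$ be the multiplication map. Then $Z=\phi^{-1}(X)$, with its reduced structure, is a union of polydiagonals. The surjectivity of \eqref{FH} for large $r$ shows that $\cO_{\PP^N}$ surjects onto $(\phi_*\cO_{Y^d})^{\mathfrak S_d}$. It therefore surjects onto the sheaf of reduced rings $(\phi_*\cO_Z)^{\mathfrak S_d}$, and this sheaf must be $\cO_X$. Hence
\[
H^q(\cO_X(r))=H^q(\cO_Z(r,\dots,r))^{\mathfrak S_d}.
\]
For $r\ge d-1$, the proposition shows that $\mathrm{Sym}^d(S_r)\to H^0(\cO_X(r))$ is surjective. Together with \eqref{FH}, this gives $r$-normality for $r\ge d(d-1)$.

Let $M=\max\{m_0,d^2\}$; or, if $m_0\ge d^2+d$, let $M=m_0-\eps$. In the second case $n\ge m\ge2$. By normality and Lemma \ref{top}, it remains to show that
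\[
H^{q-1}(\cO_X(r))=0\qquad\text{for }2\le q\le(m-1)n+2,\quad r=M-q.
\]
In the first case $r\ge-1$ and $M\ge d^2$. In the second, $r\ge-2$ and $M\ge d^2+d-1$. In both cases $r\ge-n$, so $H^{q-1}(\cO_Z(r,\dots,r))$ injects into $H^q(\cI_Z(r,\dots,r))$. Moreover,
\[
q+dr=M+(d-1)r>d(d-1),
\]
so the latter group vanishes. This proves the statements on regularity.

Finally, if $n\le m-1$, then $m_0\le d^2$, and the ideal is generated in degrees $\le d^2$. Lemma \ref{inherit}(b) extends this to all $n$.\qed

\subsection{Local syzygies}
Let $G$ be a graph on $\{1,\dots,d\}$. An edge $\gamma=ij$ defines the diagonal $\Delta_\gamma=\{x_i=x_j\}$, either in $Y^d$ or in $(\CC^n)^d$. A \emph{$G$-arrangement} is a reduced, possibly empty, union of intersections of such diagonals; the empty intersection is allowed.

Let $Z$ be a $G$-arrangement and $J$ a set of edges. Let $Z^J$ be the union of those components of $Z$ which lie in none of the $\Delta_\gamma$ with $\gamma\in J$. It is a $(G-J)$-arrangement. For a single edge we have
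\begin{equation}\label{approx}
\cI_{\Delta_\gamma}\cdot\cI_{Z^\gamma}\subseteq\cI_Z\subseteq\cI_{Z^\gamma}.
\end{equation}

\begin{Lemma}\label{local}
Let $I\subseteq S=\CC[x_1,\dots,x_d]$ be the ideal of a $G$-arrangement in $(\CC^n)^d$. Let $A$ be a union of connected components of $G$, with $\eta$ edges in all. Let $GL_n$ act on the variables $x_i$, $i\in A$, and trivially on the others. Then every Schur module $S_\mu$ in $\Tor_i^S(I,\CC)$ satisfies $|\mu|\le\eta+i$ and $\mu_1\le\eta$.
\end{Lemma}

\begin{proof}
Let $S_A$ be the polynomial ring in the vectors $x_i$, $i\in A$, and let $S_A'$ be the polynomial ring in their first coordinates. Over either ring, $I$ is a direct sum of finitely generated graded modules, obtained by fixing the degree in the remaining variables. We argue on each summand. The groups $\Tor^S$ are computed by a further Koszul complex in the remaining variables. So it suffices to prove that
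\begin{enumerate}
\item[(a)] $I$ is $\eta$-regular over $S_A$;
\item[(b)] $\Tor^{S_A'}(I,\CC)$ is concentrated in degrees $\le\eta$.
\end{enumerate}

We use induction on $\eta$. Choose a spanning forest $\gamma_1,\dots,\gamma_k$ of $A$. The ideal $I$, and the ideals $I^J$ of the $Z^J$, depend on the variables of $S_A$ only through the differences along these edges. Discarding the superfluous variables affects neither (a) nor (b). So we may assume that $S_A$ is generated by the coordinates $y_1,\dots,y_{kn}$ of these differences, and $S'_A$ by their first coordinates $\ell_1,\dots,\ell_k$. The case $\eta=0$ is now trivial. Assume that $k\ge1$.

(a) Let $K_j$ be the Koszul complex on $y_1,\dots,y_j$, and let $\fm$ be the maximal ideal of $S_A$. Fix $q\ge1$ and $t>\eta-q$. By \eqref{approx}, the map $y_{j+1}:I(-1)\to I$ factors through $I^\gamma(-1)$ for some edge $\gamma$. By induction $I^\gamma$ is $(\eta-1)$-regular. Tensoring with a Koszul complex on linear forms preserves this bound on local cohomology, so $H^q_\fm(I^\gamma\otimes K_j)_{t-1}=0$. Consequently
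\[
H^q_\fm(I\otimes K_j)_t\longrightarrow H^q_\fm(I\otimes K_{j+1})_t
\]
is injective. The complex $I\otimes K_{kn}$ has cohomology of finite length, in cohomological degrees $\le0$, so its $H^q_\fm$ vanishes. Thus $H^q_\fm(I)_t=0$. Since also $H^0_\fm(I)=0$, this proves (a).

(b) Identify subsets $J\subseteq\{1,\dots,k\}$ with sets of edges. By \eqref{approx}, the modules
\[
C_p=\bigoplus_{|J|=p}I^J(-p)
\]
form a subcomplex $C$ of the Koszul complex on $\ell_1,\dots,\ell_k$. The usual homotopies for the $\ell_j$ preserve $C$, because $I^J\subseteq I^{J\cup\{j\}}$. So every $\ell_j$ kills the homology of $C$.

Put $D=C\otimes^L_{S_A'}\CC$. By induction, $\Tor^{S_A'}(C_p,\CC)$ lies in degrees $\le\eta$ for $p\ge1$. Since $C_0=I$, we obtain
\[
H_i(D)_t\simeq\Tor_i^{S_A'}(I,\CC)_t\qquad(t>\eta).
\]
The right side vanishes for $i\ge k$, as $I$ is torsion-free. If the homology of $C$ is nonzero, let $t_0$ be its top degree. Then $H_i(D)_{t_0+k}\ne0$ for some $i\ge k$, while $D$ has no homology in degrees $>t_0+k$. The first fact forces $t_0+k\le\eta$. In all cases $D$ has no homology in degrees $>\eta$, and (b) follows.
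\end{proof}

\subsection{The proof of Proposition \ref{diag}}
Here tensor products and pullbacks are derived. For $\mathbf a\in\mathbb Z^k$, put $\|\mathbf a\|=\sum\max\{a_i,0\}$. Call a complex on $Y^k$ \emph{linear} if it is represented by a complex, in homological degrees $j\ge0$, whose $j$-th term is a sum of line bundles $\cO(-\mathbf a)$ with $\|\mathbf a\|\le j$. A linear complex has no hypercohomology in positive degrees, since $H^q(\cO(-\mathbf a))=0$ for $q>\|\mathbf a\|$.

Any map $\pi:\{1,\dots,d\}\to\{1,\dots,k\}$ defines a morphism
\[
\delta:Y^k\to Y^d,\qquad \delta(y)=(y_{\pi(1)},\dots,y_{\pi(d)}).
\]
Linearity is preserved by tensor products and by pullback along such morphisms. For $\gamma=ij$, let $\cO(\gamma)$ be the line bundle of degree $1$ on the factors $i,j$ and of degree $0$ on the others. The Eagon--Northcott complex shows that $\cI_{\Delta_\gamma}\otimes\cO(\gamma)$ is linear. Let $\cO(G)$ be the product of the $\cO(\gamma)$ over the edges of $G$.

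\smallskip
\emph{Claim. Let $Z\subseteq Y^d$ be a $G$-arrangement, and put $\cF=\cI_Z\otimes\cO(G)$. For every $\delta$ as above and every linear complex $\cL$ on $Y^k$, we have $\mathbb H^q(\delta^*\cF\otimes\cL)=0$ for $q>0$.}
\smallskip

The proposition follows by taking $G$ complete, $\delta=\mathrm{id}$, and
\[
\cL=\cO(r-d+1,\dots,r-d+1)[j],\qquad j=\max\{0,\,d(d-1-r)\}.
\]
We prove the Claim by induction on the number of edges, and then on $k$.

Suppose first that some edge $\gamma=ij$ has $\pi(i)\ne\pi(j)$. Then $\delta^*\cI_{\Delta_\gamma}$ is the ideal of a diagonal $Y^{k-1}\subset Y^k$, and there is a triangle
\[
\delta^*(\cF\otimes\cI_{\Delta_\gamma})\otimes\cL\longrightarrow\delta^*\cF\otimes\cL\longrightarrow(\delta^*\cF\otimes\cL)|_{Y^{k-1}} .
\]
The third term has no positive hypercohomology, by induction on $k$. By \eqref{approx}, the first arrow factors through
\[
\delta^*\big(\cI_{Z^\gamma}\otimes\cO(G-\gamma)\big)\otimes\delta^*\big(\cI_{\Delta_\gamma}\otimes\cO(\gamma)\big)\otimes\cL .
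\]
This has no positive hypercohomology either, by induction on the number of edges. The Claim follows in this case.

Otherwise $\pi$ is constant on the connected components $G_1,\dots,G_\kappa$ of $G$. Then $\delta$ factors through the morphism $\delta_0:Y^\kappa\to Y^d$ which equates the coordinates within each component. It suffices to show that $\delta_0^*\cF$ is an iterated extension of linear complexes. Let $G_s$ have $\eta_s$ edges.

The group $GL(V)^\kappa$ acts on $Y^d$ component by component, preserves $Z$, and is transitive on $Y^\kappa$. So the $i$-th homology sheaf of $\delta_0^*\cI_Z$ is a homogeneous bundle, whose fibre is the group $\Tor_i^S(I,\CC)$ of Lemma \ref{local}. Hence the $i$-th homology sheaf of $\delta_0^*\cF$ has a filtration with quotients
\[
\mathcal Q=\boxtimes_{s=1}^\kappa\ (S_{\mu^s}\Omega_Y)(2\eta_s).
\]
Put $\rho_s=\max\{0,|\mu^s|-\eta_s\}$. Lemma \ref{local}, applied to $G_s$, gives $\mu^s_1\le\eta_s$. Applied to the union of the components with $\rho_s>0$, it gives $\sum\rho_s\le i$.

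The bundle $S_\mu(\Omega_Y(1))$ is a summand of a tensor product of $\mu_1$ bundles $\Omega_Y^j(j)$, each of which is $1$-regular. So $S_\mu\Omega_Y$ is $(|\mu|+\mu_1)$-regular. The $s$-th factor of $\mathcal Q$ is therefore $\rho_s$-regular, and has a resolution whose $j$-th term is a sum of copies of $\cO(-\rho_s-j)$. Thus $\mathcal Q[i]$ is linear, as required.\qed

\section{A note on sources and open questions}\label{history}

The argument of \S\ref{binary} was suggested by \cite{RSWY}, which uses symmetric powers of a two-term complex built from the Jacobian of two binary forms. The plan of first obtaining a conclusion up to a power of $\nu(v)$, and then removing that power by an $\mathfrak{sl}_2$ argument, is taken from \cite{OAI}. Such weight shifts appear earlier in Ikenmeyer's proof \cite{Ik} of McKay's propagation theorem.

Algebras of power sums with complex weights, and their finiteness properties, are studied in \cite{BCES} and \cite{ST}. Lemma \ref{filter} is a sheaf version of Gruson's filtration by quotients of a faithful module. Lemma \ref{inherit} applies the standard methods of Kempf collapsing and inheritance for rank varieties; see \cite[Ch.~5 and 7]{Wey}. The use of \eqref{approx}, and part (a) in the proof of Lemma \ref{local}, follow the approximation method of Derksen and Sidman \cite{DS}.

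Two questions are left open. The first is the growth of the best constant $c(m)$, which is at least $m+1$ by \cite{RSWY}. The second is the exact regularity when $m\ge3$ and $n$ lies below the thresholds of Theorems \ref{main} and \ref{explicit}.

\end{document}
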